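\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\ue}{\mathbf{u}}
\newcommand{\We}{\mathbf{W}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\ta}{\boldsymbol{\tau}}
\newcommand{\vp}{\boldsymbol{\varphi}}
\newcommand{\bv}{\bar{\mathbf{v}}}
\newcommand{\bc}{\bar{c}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
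\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\title{A Short Proof of the Sharp Interface Limit for a\\
Navier-Stokes/Allen-Cahn System with Vanishing Mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abels, Fei and Moser proved that well-prepared solutions of the two-dimensional
Navier-Stokes/Allen-Cahn system with mobility $\sqrt\eps$ converge for short times to
the two-phase Navier-Stokes flow with surface tension, with error estimates of arbitrary
order. We give a shorter, self-contained proof. The approximate solution is obtained from
the surjectivity of one triangular linear operator. The error is then split by an
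orthogonal projection into a shift of the interface and a remainder, and one energy
inequality controls both. The estimates hold as long as the limit flow is smooth.
\end{abstract}

\section{Introduction and Main Result}

The boundary between two immiscible fluids can be described as a moving curve or as a
layer of small width $\eps$, across which an order parameter passes from $-1$ to $1$.
The sharp interface limit $\eps\to0$ connects the two descriptions. This paper concerns a
case in which the limit is the classical free boundary problem, where the curve is simply
carried along by the flow.

Let $\Omega\subseteq\R^2$ be a bounded smooth domain and $Q=\Omega\times(0,T_0)$. The
diffuse interface model, which goes back to Liu and Shen \cite{LS}, is
\begin{align}
\p_t\ve_\eps+\ve_\eps\cdot\nabla\ve_\eps-\Div(2\nu(c_\eps)D\ve_\eps)+\nabla p_\eps
 &=-\eps\Div(\nabla c_\eps\otimes\nabla c_\eps),\qquad \Div\ve_\eps=0,\label{eq:NS}\\
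\p_tc_\eps+\ve_\eps\cdot\nabla c_\eps
 &=m\big(\Delta c_\eps-\eps^{-2}f'(c_\eps)\big),\qquad m:=\sqrt\eps,\label{eq:AC}
\end{align}
in $Q$, with $(\ve_\eps,c_\eps)=(0,-1)$ on $\p\Omega$ and initial values
$(\ve_{0,\eps},c_{0,\eps})$. Here $D$ is the symmetric gradient, and
$\nu\colon\R\to(0,\infty)$ is smooth. The potential $f$ is smooth with
\[
f(\pm1)=f'(\pm1)=0,\qquad \alpha^2:=f''(\pm1)>0,\qquad f(s)=f(-s)>0\quad\text{for }|s|<1 .
\]
A strong solution is a solution with
$\ve_\eps,c_\eps\in H^1(0,T_0;L^2)\cap L^2(0,T_0;H^2)$ and bounded $c_\eps$.
The optimal profile $\theta_0$ solves $\theta_0''=f'(\theta_0)$, $\theta_0(0)=0$,
$\theta_0(\pm\infty)=\pm1$. Both $\theta_0'(\rho)$ and $1-|\theta_0(\rho)|$ are comparable
to $\exp(-\alpha|\rho|)$, where $\alpha>0$, and the higher derivatives decay at the same
rate. With $\sigma=\int_\R(\theta_0')^2\,d\rho$ and $\nu^\pm=\nu(\pm1)$, the limit system is
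\begin{alignat}{2}
\p_t\ve_0^\pm+\ve_0^\pm\cdot\nabla\ve_0^\pm-\nu^\pm\Delta\ve_0^\pm+\nabla p_0^\pm&=0,
 \qquad\Div\ve_0^\pm=0&\qquad&\text{in }\Omega_t^\pm,\label{eq:L1}\\
\jump{2\nu^\pm D\ve_0^\pm-p_0^\pm\mathbf I}\no_{\Gamma_t}&=-\sigma H_{\Gamma_t}\no_{\Gamma_t}
 &&\text{on }\Gamma_t,\label{eq:L2}\\
\jump{\ve_0^\pm}=0,\qquad V_{\Gamma_t}&=\no_{\Gamma_t}\cdot\ve_0^\pm
 &&\text{on }\Gamma_t,\label{eq:L3}
\end{alignat}
with $\ve_0^-=0$ on $\p\Omega$. The closed curve $\Gamma_t=\p\Omega_t^+\subseteq\Omega$
separates $\Omega_t^+$ from $\Omega_t^-$. Its normal $\no_{\Gamma_t}$ points into
$\Omega_t^+$, its curvature is $H_{\Gamma_t}$, and its normal velocity is $V_{\Gamma_t}$.
The bracket $\jump{\cdot}$ is the value on the plus side minus the value on the minus side.
We write $\Gamma$ and $\Omega^\pm$ for the corresponding space-time sets, $d_\Gamma$ for
the signed distance to $\Gamma_t$, and $\Gamma(\delta)=\{|d_\Gamma|<\delta\}$.
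For the existence theory of \eqref{eq:L1}--\eqref{eq:L3} see \cite{PS}.

Convergence proofs of high order follow de Mottoni and Schatzman \cite{dMS} and Alikakos,
Bates and Chen \cite{ABC}. One builds an approximate solution by matched asymptotics and
controls the error by a spectral estimate such as that of Chen \cite{Chen}. For fluids with
constant mobility this was done by Abels and Liu \cite{AL} and Abels and Fei \cite{AF},
and recently in three dimensions by Abels, Fei, Liu and Moser \cite{AFLM}. The limit then
contains a mean curvature flow. For constant mobility there are also a relative entropy
proof by Hensel and Liu \cite{HL} and a global varifold result by Liu and Tonegawa
\cite{LT}. The mobility $m=\sqrt\eps$ was treated by Abels, Fei and Moser \cite{AFM}.
Abels, Fischer and Moser \cite{AFiM} cover $m=\eps^\beta$, $0<\beta<2$, by relative
entropy. Their result is for equal viscosities and does not give estimates of arbitrary
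order.

We give a new proof of \cite[Theorem 1.1]{AFM}, in the following somewhat stronger form.

\begin{thm}\label{thm:main}
Let $(\ve_0^\pm,p_0^\pm,\Gamma)$ be a smooth solution of \eqref{eq:L1}--\eqref{eq:L3} on
$[0,T_0]$, and let $\delta>0$ be small. For all small $\eps>0$ there are
$\bv,\bc\in W^2_\infty(Q)$ and a smooth evolving curve with signed distance
$d=d_\Gamma+O(\sqrt\eps)$ which have the following property.

Let $N>\frac52$ be real. Let $(\ve_\eps,c_\eps)$ be strong solutions of
\eqref{eq:NS}--\eqref{eq:AC} with $|c_{0,\eps}|\le1$ and
\begin{equation}\label{eq:init}
\|c_{0,\eps}-\bc(0)\|_{L^2}+\eps^2\|\nabla(c_{0,\eps}-\bc(0))\|_{L^2}
+\eps^{\frac14}\|\ve_{0,\eps}-\bv(0)\|_{L^2}\le C\eps^{N+\frac12}.
\end{equation}
Then there are $\eps_0,R>0$ and, for $\eps\le\eps_0$, a shift
$h\colon\T\times[0,T_0]\to\R$ with $h(0)=0$ and
$\|h\|_{L^\infty(0,T_0;H^1)}\le R\eps^{N+\frac14}$ such that the functions
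\[
c_A=\bc+h\phi,\qquad \ve_A=\bv+\We[h],
\]
with $\phi$ and the linear map $\We$ given by \eqref{eq:Pi} and \eqref{eq:W}, satisfy
\begin{align}
\|c_\eps-c_A\|_{L^\infty(0,T_0;L^2)}
 +\eps^{\frac14}\|\nabla(c_\eps-c_A)\|_{L^2(Q\setminus\Gamma(\delta))}
 &\le R\eps^{N+\frac12},\label{eq:M1}\\
\eps^{\frac14}\|\nabla_{\ta}(c_\eps-c_A)\|_{L^2(\Gamma(2\delta))}
 +\eps\|\nabla(c_\eps-c_A)\|_{L^2(\Gamma(2\delta))}&\le R\eps^{N+\frac12},\label{eq:M2}\\
\eps^2\|\nabla(c_\eps-c_A)\|_{L^\infty(0,T_0;L^2)}
 +\eps^{\frac94}\|\nabla^2(c_\eps-c_A)\|_{L^2(Q)}&\le R\eps^{N+\frac12},\label{eq:M3}\\
\|\ve_\eps-\ve_A\|_{H^{1/2}(0,T_0;L^2)}
 +\|\ve_\eps-\ve_A\|_{L^\infty(0,T_0;L^2)\cap L^2(0,T_0;H^1)}
 &\le R\eps^{N+\frac14}.\label{eq:M4}
\end{align}
Here $\nabla_{\ta}$ is the gradient along the level curves of $d$. The pair $(\ve_A,c_A)$
belongs to $H^1(0,T_0;L^2)\cap L^2(0,T_0;H^2)$ and equals $(\bv,\bc)$ at $t=0$.
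With $\rho=d/\eps$ and any $p<\infty$,
\begin{alignat}{2}
c_A&=\zeta(d_\Gamma)\theta_0(\rho)+(1-\zeta(d_\Gamma))\operatorname{sign}d_\Gamma
 +O(\eps^{\frac32})&\quad&\text{in }L^\infty(Q),\label{eq:M5}\\
\ve_A&=\ve_0^+\eta(\rho)+\ve_0^-(1-\eta(\rho))+O(\sqrt\eps)
 &&\text{in }L^\infty(0,T_0;L^p).\label{eq:M6}
\end{alignat}
In these formulas $\ve_0^\pm$ are extended smoothly, and $\zeta,\eta\colon\R\to[0,1]$ are
any smooth functions with $\zeta=1$ on $[-\delta,\delta]$,
$\operatorname{supp}\zeta\subseteq[-2\delta,2\delta]$, $\eta=0$ on $(-\infty,-1]$ and
$\eta=1$ on $[1,\infty)$. In particular $\|c_A\|_\infty\le1+O(\eps^{3/2})$, and
$c_A\to\pm1$ locally uniformly in $\Omega^\pm$.
\end{thm}

\begin{rem}
(i) In \cite{AFM}, $N\ge3$ is an integer, $\nu'$ is even, the factor $\eps^{1/4}$ in
\eqref{eq:init} is absent, and the estimates hold on a short interval $[0,T_1]$.

(ii) The pair $(\ve_A,c_A)$ depends on the solution through $h$, while its initial value
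does not. The same is true in \cite{AFM}, although the wording of the theorem there does not
show it. There $c_A$ contains a term $\eps^{N-3/4}\theta_0'(\rho)\bar h_{N,\eps}$ which is
computed from the error in the velocity; see \cite[Theorem 4.1, Remarks 4.2 and 5.2]{AFM}
and the introduction of \cite{AFLM}. Our term $h\phi$ has the same form and size.
Remark \ref{rem:shift} shows that this dependence cannot be dropped from
Theorem \ref{thm:main}. It also shows that $(\bv,\bc)$ itself satisfies
\eqref{eq:M1}--\eqref{eq:M4} if the initial error is smaller by a factor $\eps$.

(iii) The statement in \cite{AFM} also calls $c_A,\ve_A$ uniformly bounded in
$H^1(0,T_0;L^2)\cap L^2(0,T_0;H^2)$. This is a slip, and we do not claim it: by
\eqref{eq:M5} the limit of $c_A$ has a jump, so $c_A$ is unbounded even in $L^2(0,T_0;H^1)$.
\end{rem}

There are two simplifications. The first concerns the approximate solution. After a
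suitable scaling, the equations for the outer flow, the curve and the layer profiles form a
regular perturbation problem in $m$. Its linearization at $m=0$ is triangular and onto.
This gives all orders at once, so the order-by-order equations and matching conditions of
\cite[Section 3]{AFM} never have to be written down.

The second concerns the error. We define $h$ by one scalar linear equation, which says that
the source term in the equation for $c_\eps-c_A$ is orthogonal to all shifts of the profile.
The spectral gap then gains a factor $\eps$, and crude bounds on the source suffice. We need
no auxiliary $\eps$-dependent two-phase problem, no second correction and no fixed point
argument. The spectral estimate that remains has a proof of a few lines. No term is critical,
which is why the time need not be small.

Several ideas are borrowed. Solution-dependent corrections of the profile come from
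\cite{AL,AF,AFM}. Splitting the error into such a leading part and a remainder is the basis
of \cite{AFLM}, and fixing a shift by an orthogonality condition is classical, see e.g.\
\cite{CP}. From \cite{AFM} we take the use of $\eps$-dependent coordinates and the
cancellation of the coupling terms in the linearized two-phase system. The field $\We$ is a
diffuse version of the compensation field of Fischer and Hensel \cite{FH}, and the one-sided
layer profiles are in the spirit of Vishik and Lyusternik \cite{VL}. We use none of the
results of these papers, only textbook facts.

Section \ref{sec:Prelim} collects notation and two lemmas. The pair $(\bv,\bc)$ is built in
Section \ref{sec:Asym} and the shift in Section \ref{sec:Refined}. Theorem \ref{thm:main}
is proved in Section \ref{sec:Limit}. The appendix solves the linear problem needed in
Section \ref{sec:Asym}.

\section{Preliminaries}\label{sec:Prelim}

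Throughout, $\eps=m^2$ is small. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of
$\eps$ and $t$, and $O(\eps^\infty)$ for a quantity that is $O(\eps^k)$ for every $k$. The
symbol $\|\cdot\|$ is the $L^2$-norm of a function over its spatial domain. We put
$\T=\R/2\pi\mathbb Z$, $\cV=\{\vp\in H_0^1(\Omega)^2:\Div\vp=0\}$ and
$(x_1,x_2)^\perp=(-x_2,x_1)$. Extension by zero shows that each $\vp\in\cV$ has a stream
function: $\vp=\nabla^\perp\xi$ with $\xi\in H^2(\Omega)$.

\subsection{Coordinates}\label{sec:Coord}

By \eqref{eq:L3} we can parametrize $\Gamma_t$ by $X_0(\cdot,t)\colon\T\to\Gamma_t$ in such
a way that
\begin{equation}\label{eq:Lagr}
\p_tX_0=\ve_0^\pm(X_0,t).
\end{equation}
For a smooth $\gamma(s,t)$ that is small in $C^2$, consider the curve
$X_0+\gamma\no_{\Gamma_t}$. Let $\ta$, $\no=\ta^\perp$, $H$ and $\ell\,ds$ be its unit
tangent, interior normal, curvature and length element, and let $d$ be the signed distance to
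it. On the tube $\{|d|<4\delta\}$ we use the orthogonal coordinates
\[
x=X(r,s,t)=X_0+\gamma\no_{\Gamma_t}+r\no,\qquad r=d(x,t),\quad s=S(x,t).
\]
With $J=\ell(1-rH)$ and $\p_\tau=J^{-1}\p_s$ we have
\[
dx=J\,dr\,ds,\qquad\nabla=\no\,\p_r+\ta\,\p_\tau,\qquad
\nabla^\perp=\no\,\p_\tau-\ta\,\p_r,\qquad\Delta d|_{r=0}=-H .
\]
Thus $\nabla_{\ta}=\ta\p_\tau$. The quantities $\ta$, $\no$ and $\p_td=-\p_tX\cdot\no$ do
not depend on $r$. For functions on $\Omega$, the derivative $\p_t$ is taken at fixed $x$.
We write $\vp_n=\vp\cdot\no|_{r=0}$.

Fix an even smooth cutoff $\chi(r)\in[0,1]$ which equals $1$ for $|r|\le\delta/4$, is
supported in $\{|r|<\delta/2\}$, and for which $\bar\chi=\sqrt{1-\chi^2}$ is smooth. In the
rest of this section $\gamma$ may depend on $\eps$, provided that it tends to zero in every
$C^k$.

\subsection{The Stretched Variable and Shifts of the Profile}

Let $\rho=r/\eps$. Put $\omega=\exp(-\alpha|\rho|/2)$ in the tube and $\omega=0$ outside,
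and let $\|y\|_\tr=\sup_r\|y(r,\cdot)\|_{L^2(\T)}$. The fundamental theorem of calculus in
$r$ gives
\begin{equation}\label{eq:tr}
\|y\|_\tr^2\lesssim\|y\|\|y\|_{H^1},\qquad
\|\omega y\|\lesssim m\|y\|_\tr,\qquad
\|\omega(y-y|_{r=0})\|\lesssim\eps\|\p_ry\| .
\end{equation}
We define
\begin{equation}\label{eq:Pi}
\phi=\eps^{-1}\chi(r)\theta_0'(\rho),\qquad
(\Pi y)(s)=\frac{\int y\,\phi J\,dr}{\int\phi^2J\,dr},\qquad y^\circ=y-\phi\,\Pi y .
\end{equation}
Then $y\mapsto\phi\,\Pi y$ is the orthogonal projection of $L^2(\Omega)$ onto the
infinitesimal shifts $k(s)\phi$. Since $\int\eps\phi^2\,dr=\sigma+O(\eps^\infty)$,
\begin{equation}\label{eq:PiEst}
\|k\|\lesssim m\|k\phi\|\lesssim\|k\|,\qquad\|\Pi y\|\lesssim m\|y\|,\qquad
\|\p_s\Pi y\|\lesssim m(\|y\|+\|\p_\tau y\|).
\end{equation}

\subsection{An Extension Operator}

For $k=\sum_jk_j\exp(\mathrm ijs)$ let $k^\sharp(r,s)=\sum_jk_j\exp(-r^2j^2+\mathrm ijs)$.
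A derivative $\p^i$ of order $i$ in $(r,s)$ multiplies the $j$-th term by $j^i$ times a
polynomial in $rj$. Hence, by Plancherel's theorem, for $i,l\ge0$,
\begin{equation}\label{eq:sharp}
|r|^l\|\p^{i+l}k^\sharp(r,\cdot)\|\lesssim\|k\|_{H^i},\quad
\|k^\sharp(r,\cdot)-k\|\lesssim|r|\|k\|_{H^1},\quad
\|\chi k^\sharp\|_{H^2(\Omega)}\lesssim\|k\|_{H^{3/2}} .
\end{equation}
In the last estimate, the integration in $r$ supplies a factor $|j|^{-1}$ in the squared norm.

\begin{lem}\label{lem:ext}
Let $\Lambda(r)$ be continuous, smooth on either side of $0$, and such that $\Lambda(0)=0$
and $|\Lambda'|+|r\Lambda''|\lesssim1$. Put $\cE_\Lambda k=\chi\Lambda k^\sharp$. Then, with
derivatives taken in $\{r\neq0\}$,
\[
\|\cE_\Lambda k\|_\tr+\|\nabla\cE_\Lambda k\|_\tr\lesssim\|k\|,\qquad
\|\nabla^2\cE_\Lambda k-\chi\Lambda''k\,\no\otimes\no\|\lesssim\|k\|_{H^1}.
\]
\end{lem}

\begin{proof}
Use the product rule and \eqref{eq:sharp}. The factor $|\Lambda|\lesssim|r|$ absorbs one
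derivative of $k^\sharp$. The term $\chi\Lambda''(k^\sharp-k)$ is covered by the second
estimate in \eqref{eq:sharp}.
\end{proof}

\subsection{Spectral Estimate}

The operator $\cL=-\p_\rho^2+f''(\theta_0)$ on $L^2(\R)$ has essential spectrum
$[\alpha^2,\infty)$ and annihilates the positive function $\theta_0'$. So $0$ is its lowest
eigenvalue, and this eigenvalue is simple and isolated. Hence $\cL\ge\lambda_1>0$ on the
orthogonal complement of $\theta_0'$.

\begin{lem}\label{lem:spec}
Let $\bc=\theta_0(\rho)+O(\eps^{3/2})$ uniformly in $\Omega$, and let
$\mathcal Q(y)=\int_\Omega|\nabla y|^2+\eps^{-2}f''(\bc)y^2\,dx$. There is $C_0>0$ such that
$\|y\|_*^2:=\mathcal Q(y)+C_0m^{-1}\|y\|^2$ satisfies, for all $y\in H^1(\Omega)$,
\[
\eps^{-2}\|y^\circ\|^2+\|\p_\tau y\|^2+\|\nabla y\|^2_{L^2(\{|d|>\delta/2\})}
+m^{-1}\big(\|y\|^2+\eps^2\|\nabla y\|^2\big)\lesssim\|y\|_*^2 .
\]
\end{lem}

\begin{proof}
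Since $\chi^2+\bar\chi^2=1$, we have
$\mathcal Q(y)=\mathcal Q(\chi y)+\mathcal Q(\bar\chi y)+O(\|y\|^2)$. On the support of
$\bar\chi$ we have $f''(\bc)\ge\alpha^2/2$. So $\mathcal Q(\bar\chi y)$ controls
$\|\nabla(\bar\chi y)\|^2+\eps^{-2}\|\bar\chi y\|^2$.

Put $z=J^{1/2}\chi y$, and let $k(s)\theta_0'(\rho)$ be the orthogonal projection of
$z(\cdot,s)$ onto $\theta_0'(\rho)$ in $L^2(\R,dr)$. An integration by parts in $r$ and the
gap of $\cL$ give
\begin{align*}
\mathcal Q(\chi y)&=\|\chi\p_\tau y\|^2
 +\iint|\p_rz|^2+\eps^{-2}f''(\theta_0)z^2\,dr\,ds+O(m^{-1}\|y\|^2)\\
&\ge\|\chi\p_\tau y\|^2+\lambda_1\eps^{-2}\|z-k\theta_0'\|^2_{L^2(\R\times\T)}
 -Cm^{-1}\|y\|^2 .
\end{align*}
Now compare $y$ with the shift $\eps\ell^{-1/2}k\phi=\ell^{-1/2}\chi k\theta_0'$. We have
$1-\chi\le\bar\chi$ and $|J^{-1/2}-\ell^{-1/2}\chi|\lesssim|r|$, and
$\|rk\theta_0'\|\lesssim\eps\|y\|$. Therefore
\[
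\|y^\circ\|\le\|y-\eps\ell^{-1/2}k\phi\|
\le\|\bar\chi y\|+\|z-k\theta_0'\|_{L^2(\R\times\T)}+C\eps\|y\| .
\]
For large $C_0$ this bounds all terms except the last one. For that one use
$\eps^2\|\nabla y\|^2\le\eps^2\mathcal Q(y)+C\|y\|^2$.
\end{proof}

\section{Asymptotic Expansion}\label{sec:Asym}

\subsection{The Ansatz}

Let $\cS$ be the Fr\'echet space of functions of $(\rho,s,t)\in(\R\setminus\{0\})\times\T
\times[0,T_0]$ that are smooth up to $\rho=0$ from either side and whose derivatives of all
orders are $O(\exp(-\alpha'|\rho|))$ for every $\alpha'<\alpha$. The unknown is $U=(U',U'')$,
where
\[
U'=(\psi^\pm,p^\pm,\gamma),\qquad U''=(\hat\psi,\hat p,\hat c,\lambda).
\]
Here $\psi^\pm,p^\pm\in C^\infty(\overline Q)$ with $\nabla\psi^-=0$ on $\p\Omega$, and
$\gamma,\lambda\in C^\infty(\T\times[0,T_0])$. The profiles $\hat\psi,\hat p,\hat c$ lie in
$\cS$, and $\hat c$ is $C^1$ across $\rho=0$. In the coordinates that belong to $\gamma$ we
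put, on $\{\pm d>0\}$,
\begin{equation}\label{eq:ansatz}
\psi=\psi^\pm+\eps^2\chi\hat\psi,\qquad\ve=\nabla^\perp\psi,\qquad p=p^\pm+\chi\hat p,\qquad
c=\pm1+\chi\,(\theta_0\mp1+m^3\hat c).
\end{equation}
Let $\ve^\pm=\nabla^\perp\psi^\pm$, $\mathbf T=2\nu(c)D\ve-p\mathbf I$,
$\mathbf T^\pm=2\nu^\pm D\ve^\pm-p^\pm\mathbf I$ and $\mu=-\Delta c+\eps^{-2}f'(c)$. The force
$-\eps\Div(\nabla c\otimes\nabla c)$ differs from $\eps\mu\nabla c$ by a gradient. So the
residuals to be made small are
\[
\mathbf R=\p_t\ve+\ve\cdot\nabla\ve-\Div\mathbf T-\eps\mu\nabla c,\qquad
R_c=\p_tc+\ve\cdot\nabla c+m\mu .
\]
We also need the outer residuals and the defect in the motion of the curve,
\[
\mathbf R^\pm=\p_t\ve^\pm+\ve^\pm\cdot\nabla\ve^\pm-\Div\mathbf T^\pm,\qquad
K^\pm=\p_td+\ve\cdot\no|_{r=\pm0}+mH-\eps\lambda .
\]
The functions $\mathbf R-\mathbf R^\pm$ and $R_c$ vanish for $|d|\ge\delta/2$, and we regard
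them as functions of $(\rho,s,t)$.

Let $U$ depend smoothly on $m\ge0$ and possibly on further real parameters. We call a
function a \emph{layer term} if it depends smoothly on all these parameters, up to $m=0$, as
an element of $\cS$. We write $\cO(m^k)$ for $m^k$ times a layer term. Since $r=m^2\rho$ and
$\cS$ absorbs powers of $\rho$, the following rules hold.
\begin{itemize}
\item Products of layer terms are layer terms. So is $F(\pm1+y)-F(\pm1)$, for a layer term
$y$ and smooth $F$. Moreover $(1-\chi(r))y=\cO(m^k)$ for every $k$.
\item Layer terms $y$ supported in $\{|r|\le\delta/2\}$ are preserved by $\eps\nabla$, by
$\eps\p_t$ and by multiplication with smooth functions $a(r,s,t)$. We have
$ay=a|_{r=0}\,y+\cO(m^2)$ and $\eps\nabla y=\no\,\p_\rho y+\cO(m^2)$.
\end{itemize}
These rules show that $\ve-\ve^\pm=\cO(m^2)$, that $\mathbf T-\mathbf T^\pm$ is a layer term,
and that
\begin{gather}
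\eps\mu=H\theta_0'+m\cL\hat c+\cO(m^2),\qquad
(\mathbf T-\mathbf T^\pm)\no=\boldsymbol\Sigma+\cO(m),\label{eq:muT}\\
\text{where}\quad\boldsymbol\Sigma=2(\nu(\theta_0)-\nu^\pm)D\ve^\pm|_{r=0}\,\no
 -\nu(\theta_0)\p_\rho^2\hat\psi\,\ta-\hat p\,\no .\notag
\end{gather}
The inertial terms in $\mathbf R-\mathbf R^\pm$ are $\cO(1)$. Hence
\begin{equation}\label{eq:Rv}
\hat{\mathbf R}:=\eps(\mathbf R-\mathbf R^\pm)
=-\p_\rho\boldsymbol\Sigma-H(\theta_0')^2\no+\cO(m).
\end{equation}
By \eqref{eq:muT} we also have $R_c=(\p_td+\ve\cdot\no+mH)\p_rc+\cL\hat c+\cO(m)$. Here
$\ve\cdot\no=\ve^\pm\cdot\no+\eps^2\chi\p_\tau\hat\psi$. Taylor's formula for
$\ve^\pm\cdot\no$ at $r=0$ therefore gives
\begin{equation}\label{eq:Rc}
\hat R_c:=R_c-K^\pm\p_rc
=\cL\hat c+\big(\lambda+\rho\,\no\cdot\p_r\ve^\pm|_{r=0}\big)\theta_0'+\cO(m).
\end{equation}

We collect all equations in the map $\cF(U,m)=(\cF',\cF'')$ given by
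\[
\cF'=\Big(\mathbf R^\pm|_{\overline{\Omega^\pm}},\ \jump\psi,\ \jump{\p_r\psi},\
\jump{\mathbf T}\no-\int_\R\hat{\mathbf R}\,d\rho,\ K^+\Big),\qquad
\cF''=(\hat{\mathbf R},\hat R_c)\in\cS^3 .
\]
The jumps are taken at $r=0$ and are smooth functions of $(s,t)$. The outer residuals are
restricted to the \emph{fixed} phases of the limit solution. By the above, $\cF(U,m)$ is
smooth up to $m=0$ along every smooth family $U$ with small $\gamma$.

\subsection{Existence of Expansion Terms}

\begin{lem}\label{lem:formal}
There is a smooth family $U(m)$, $0\le m\le m_0$, such that $U'(0)$ is the limit solution,
with $\gamma(0)=0$, and $\cF(U(m),m)$ vanishes to infinite order at $m=0$.
\end{lem}

\begin{proof}
\emph{Step 1: The map $\cF'$ at $m=0$.} We have
$-\int_{\R\setminus\{0\}}\p_\rho\boldsymbol\Sigma\,d\rho=\jump{\boldsymbol\Sigma}$. So
\eqref{eq:muT} and \eqref{eq:Rv} give
\[
\cF'(U,0)=\big(\mathbf R^\pm|_{\overline{\Omega^\pm}},\ \jump{\psi^\pm},\
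\jump{\p_r\psi^\pm},\ \jump{\mathbf T^\pm}\no+\sigma H\no,\
(\ve^+-\p_tX)\cdot\no|_{r=0}\big).
\]
This depends only on $U'$. By \eqref{eq:L1}--\eqref{eq:L3} it vanishes at
$U_0'=(\psi_0^\pm,p_0^\pm,0)$, where $\psi_0$ is a stream function of $\ve_0\in\cV$ and the
restrictions to $\Omega^\pm$ are extended smoothly. A variation $h$ of $\gamma$ at $\gamma=0$
changes $\no$ by $-\p_\tau h\,\ta$ and $H$ by $\p_\tau^2h+H^2h$. In view of \eqref{eq:Lagr},
the derivative of $\cF'(\cdot,0)$ at $U_0'$ thus has the form of the left-hand side of
\eqref{eq:A1}--\eqref{eq:A4}. It is onto by Theorem \ref{thm:lin}.

\emph{Step 2: The map $\cF''$ at $m=0$.} By \eqref{eq:Rv} and \eqref{eq:Rc}, the map
$U''\mapsto\cF''(U_0',U'',0)$ is affine, with linear part
\[
U''\mapsto\big(\p_\rho(\nu(\theta_0)\p_\rho^2\hat\psi)\,\ta+\p_\rho\hat p\,\no,\
\cL\hat c+\lambda\theta_0'\big).
\]
This map is onto $\cS^3$. Indeed, $\hat\psi$ and $\hat p$ are found by integrating from
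$\pm\infty$ on each half-line. The equation $\cL\hat c+\lambda\theta_0'=g$ is solved by
\[
\lambda=\frac1\sigma\int_\R g\theta_0'\,d\rho,\qquad
\hat c(\rho)=\theta_0'(\rho)\int_0^\rho\frac1{\theta_0'(y)^2}
\int_y^\infty(g-\lambda\theta_0')\theta_0'\,dz\,dy .
\]
The inner integral also equals $-\int_{-\infty}^y$, so it is
$O(\exp(-(\alpha+\alpha')|y|))$. It follows that $\hat c\in\cS$, and $\hat c$ is $C^1$.

We can therefore choose $U_0''$ such that $U_0=(U_0',U_0'')$ satisfies $\cF(U_0,0)=0$. The
derivative $\mathcal A=D_U\cF(U_0,0)$ is block triangular with surjective diagonal blocks,
hence onto.

\emph{Step 3: Induction.} Suppose that $P(m)=\sum_{j<k}m^jU_j$ satisfies
$\cF(P(m),m)=m^kF_k+O(m^{k+1})$, as it does for $k=1$. Choose $U_k$ with
$\mathcal AU_k=-F_k$. Apply Taylor's formula to the smooth map
$(m,\xi)\mapsto\cF(P(m)+\xi U_k,m)$ and put $\xi=m^k$. This gives
$\cF(P(m)+m^kU_k,m)=O(m^{k+1})$. By Borel's lemma, whose proof applies in any Fr\'echet
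space, there is a smooth $U(m)$ with Taylor series $\sum_jm^jU_j$. The same use of Taylor's
formula shows that $\cF(U(m),m)=O(m^k)$ for all $k$.
\end{proof}

\subsection{Summary of the Construction}

From now on the coordinates are those of the curve in Lemma \ref{lem:formal}. Thus
$\gamma=O(m)$ in every $C^k$, and $d=d_\Gamma+O(m)$. Let $\ve_0=\ve_0^\pm$ in $\Omega^\pm$.

\begin{thm}\label{thm:approx}
There are $\bv,\bc\in W^2_\infty(Q)$, with $\bv(t)\in\cV$ and $\bc=\pm1$ for
$\pm d\ge\delta/2$, which solve \eqref{eq:NS} up to $O(\eps^\infty)$ in
$L^\infty(0,T_0;\cV')$ and \eqref{eq:AC} up to $O(\eps^\infty)$ in $L^\infty(Q)$. They satisfy
$\bv=\ve_0+O(m)$ and $|\nabla\bv|\lesssim1$. In the tube,
\begin{gather}
|\bc-\theta_0(\rho)|+|\p_s\bc|\lesssim\eps^{\frac32},\qquad
|\nabla\bc-\phi\no|\lesssim m\omega,\label{eq:cbar}\\
|\beta|+|\p_s\beta|\lesssim\eps+|r|\qquad\text{for }\beta:=\p_td+\bv\cdot\no-m\Delta d,
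\label{eq:beta}\\
2D\bv=\frac{a_1}{\nu(\theta_0)}(\ta\otimes\no+\no\otimes\ta)
+a_2(\ta\otimes\ta-\no\otimes\no)+O(m+|r|),\label{eq:strain}
\end{gather}
where $a_1(s,t)$ and $a_2(s,t)$ are smooth and independent of $\eps$.
\end{thm}

\begin{proof}
Insert $U(m)$ into \eqref{eq:ansatz}. Then $\hat{\mathbf R}$, $\hat R_c$, $\jump\psi$,
$\jump{\p_r\psi}$, $\jump{\mathbf T}\no$ and $K^+$ are $O(\eps^\infty)$ with all derivatives.
So is $K^-=K^+-\ell^{-1}\p_s\jump\psi$. The function $\mathbf R^\pm$ is smooth in $(x,t,m)$
and vanishes to infinite order on $\overline{\Omega^\pm}\times\{m=0\}$. Every point of
$\{\pm d>0\}$ has distance $O(m)$ from $\Omega^\pm$, so $\mathbf R^\pm=O(\eps^\infty)$ there.
Hence $\mathbf R$ and $R_c$ are $O(\eps^\infty)$ on both sides of the curve.

Since $\ta\cdot\mathbf T\no=\nu(c)(\no\cdot\p_\tau\ve-\p_r^2\psi)$, the jump
$\jump{\p_r^2\psi}$ is $O(\eps^\infty)$ too. On $\{r>0\}$ subtract
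$\chi\sum_{j=0}^2\jump{\p_r^j\psi}r^j/j!$ from $\psi$. This changes everything by
$O(\eps^\infty)$ and yields a piecewise smooth $C^2$ function $\bar\psi$. Put
$\bv=\nabla^\perp\bar\psi$ and $\bc=c$. Integration by parts on both sides of the curve gives
the claim on \eqref{eq:NS}.

The bounds on $\bv$ and \eqref{eq:cbar} can be read off from \eqref{eq:ansatz}; note that
$\ve_0^+-\ve_0^-=O(m)$ between the two curves. For \eqref{eq:beta}, observe that
$\beta|_{r=0}=\eps\lambda+O(\eps^\infty)$ and that $\p_r\beta$ and $\p_r\p_s\beta$ are bounded.

Finally, let $a_1=2\nu^\pm\ta\cdot D\ve_0^\pm\no$ and $a_2=2\ta\cdot D\ve_0^\pm\ta$, computed
on the limit curve. By \eqref{eq:L2} and \eqref{eq:L3} they do not depend on the sign. At
$m=0$, equation \eqref{eq:Rv} gives $\p_\rho(\boldsymbol\Sigma\cdot\ta)=0$, and so
$\boldsymbol\Sigma\cdot\ta=0$. Hence $2\nu(\bc)\ta\cdot D\bv\,\no=a_1+O(m+|r|)$ by
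\eqref{eq:muT}. Also $2\ta\cdot D\bv\,\ta=2\ta\cdot\p_\tau\bv=a_2+O(m+|r|)$. As $D\bv$ is
trace free, \eqref{eq:strain} follows.
\end{proof}

\begin{rem}\label{rem:data}
For every $M$ there are data $c_{0,\eps}$ with $|c_{0,\eps}|\le1$ and
$c_{0,\eps}=\bc(0)+O(\eps^M)$ in $H^1$. To get them, multiply $\hat c$ in \eqref{eq:ansatz}
by $\chi(\rho/(L|\log\eps|))$ with $L$ large. On the support of this factor
$m^3|\hat c|\le1-|\theta_0|$ for small $\eps$, as one sees by taking $\alpha'$ close to
$\alpha$.
\end{rem}

\section{Refined Approximate Solutions}\label{sec:Refined}

Let $(\ve_\eps,c_\eps)$ be as in Theorem \ref{thm:main}. By the maximum principle
$|c_\eps|\le1$. Put
\[
u=c_\eps-\bc,\qquad\ue=\ve_\eps-\bv,\qquad
\cP=\p_t+\bv\cdot\nabla-m\Delta+m\eps^{-2}f''(\bc).
\]
Subtracting the equations for $c_\eps$ and $\bc$ gives
\begin{equation}\label{eq:u}
\cP u=-\ue\cdot\nabla\bc+g,\qquad
|g|\lesssim|\ue||\nabla u|+\eps^{-\frac32}u^2+\eps^{N+1}.
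\end{equation}
For a function $h(s,t)$ the chain rule gives
\begin{equation}\label{eq:Ph}
\cP(h\phi)=\phi\,\big(\p_th-mJ^{-2}\p_s^2h+B\p_sh\big)+h\,\cP\phi,
\end{equation}
where $B=(\bv-\p_tX)\cdot\nabla S-m\Delta S$. Since $\cL\theta_0'=0$,
\[
\cP\phi=\beta\,\p_r\phi+\eps^{-\frac32}\big(f''(\bc)-f''(\theta_0)\big)\phi
-m\eps^{-1}\big(\chi''\theta_0'+2\eps^{-1}\chi'\theta_0''\big).
\]
By \eqref{eq:Lagr} and Theorem \ref{thm:approx},
\begin{equation}\label{eq:coef}
|B|\lesssim m+|r|,\qquad|\cP\phi|+|\p_s\cP\phi|\lesssim\omega/\eps .
\end{equation}

\emph{We define the shift $h$ by}
\begin{equation}\label{eq:defh}
\Pi\cP(h\phi)=\Pi\cP u,\qquad h(0)=0 .
\end{equation}
By \eqref{eq:Ph} this is a linear parabolic equation on $\T$ with a given right-hand side in
$L^2$. It has a unique solution $h\in H^1(0,T_0;L^2)\cap L^2(0,T_0;H^2)$.

Shifting the layer also shifts the kink in the velocity described by \eqref{eq:strain}. To
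account for this we put
\begin{equation}\label{eq:W}
\We=\We[h]=-\nabla^\perp\cE_\Lambda(a_1h),\qquad
\Lambda(r)=\int_0^r\frac{dr'}{\nu(\theta_0(r'/\eps))} .
\end{equation}
This defines $c_A=\bc+h\phi$ and $\ve_A=\bv+\We$. The errors are
\[
e=c_\eps-c_A=u-h\phi,\qquad\we=\ve_\eps-\ve_A=\ue-\We ,
\]
and \eqref{eq:defh} says that $\Pi\cP e=0$. All lower order terms will be bounded by $\cR$
and all nonlinear terms by $\cN$, where
\begin{align*}
\cR&=\|\we\|+\|\we\|_\tr+\|h\|_{H^1}+m\|\p_s^2h\|,\\
\cN&=\eps^{-\frac54}\|(u,\ue)\|_{L^4(\Omega)}^2
 +\eps\|(\nabla u,\nabla\We)\|_{L^4(\Omega)}^2+\eps^{N+1}.
\end{align*}
For instance, \eqref{eq:u} gives $\sqrt m\,\|g\|\lesssim\cN$.

\begin{lem}\label{lem:W}
We have $\We\in H^1(0,T_0;L^2)\cap L^2(0,T_0;H^2\cap\cV)$, $\We_n=0$, and
\begin{gather*}
\|\We\|_\tr\lesssim\|h\|,\qquad\|\p_r(\We\cdot\no)\|\lesssim\|h\|_{H^1},\qquad
\|\p_t\We\|_{\cV'}\lesssim\|\p_th\|+\|h\|,\\
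\|\We\|_{H^j}\lesssim\eps^{-j}\|h\|_{H^j}\qquad(j=0,1,2).
\end{gather*}
Moreover, for all $\vp\in\cV$,
\begin{equation}\label{eq:visc}
\Big|\int_\Omega\big(2\nu(\bc)D\We+2\nu'(\bc)h\phi\,D\bv\big):\nabla\vp\,dx\Big|
\lesssim\|h\|_{H^1}\|\vp\|_{H^1}.
\end{equation}
\end{lem}

\begin{proof}
The stream function vanishes for $r=0$, so $\We_n=0$. We have
$\chi\Lambda''=-\phi\,\nu'(\theta_0)/\nu(\theta_0)^2$. Hence Lemma \ref{lem:ext} gives the
bound on $\|\We\|_\tr$ and
\begin{equation}\label{eq:DW}
\Big\|2D\We+\frac{\nu'(\theta_0)}{\nu(\theta_0)^2}\,a_1h\phi\,
(\ta\otimes\no+\no\otimes\ta)\Big\|\lesssim\|h\|_{H^1}.
\end{equation}
This bounds $\p_r(\We\cdot\no)=\no\cdot D\We\,\no$. Next,
$\p_t\cE_\Lambda k=\cE_\Lambda\p_tk-\p_tX\cdot\nabla\cE_\Lambda k$, and
$\nabla^\perp\colon L^2\to\cV'$ is bounded. This gives the bound on $\p_t\We$. The
$H^j$-bounds and the regularity follow from \eqref{eq:sharp}, since $|\Lambda|\lesssim|r|$
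and $|\Lambda^{(i+1)}|\lesssim\eps^{-i}$.

By \eqref{eq:cbar}, \eqref{eq:strain} and \eqref{eq:DW}, the shear parts in \eqref{eq:visc}
cancel. Since $\|(m+|r|)h\phi\|\lesssim\|h\|$, the tensor in \eqref{eq:visc} equals
$\nu'(\theta_0)a_2h\phi\,(\ta\otimes\ta-\no\otimes\no)$ up to $O(\|h\|_{H^1})$ in $L^2$.
Because $\Div\vp=0$, this term contributes
$2\iint\nu'(\theta_0)\phi\,a_2h\,\ta\cdot\p_s\vp\,dr\,ds$. After an integration by parts in
$s$, it is bounded by $C\|h\|_{H^1}\|\vp\|_\tr$.
\end{proof}

\begin{lem}\label{lem:h}
We have
\begin{equation}\label{eq:Pe}
m\|\cP e\|+\|\p_th\|\lesssim\cR+\cN .
\end{equation}
Moreover, there are coefficients with $1\lesssim k_2\lesssim1$ and
$|k_0|+|\p_sk_0|\lesssim1$ such that
\begin{equation}\label{eq:h}
\p_th-mk_2\p_s^2h+k_0h+\we_n=g_0,\qquad
\|g_0\|\lesssim m\|\we\|_{H^1}+m\|h\|_{H^1}+\sqrt m\,\cN .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:u},
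\[
\cP e+\phi\,\p_th=g-\ue\cdot\nabla\bc-\big(\cP(h\phi)-\phi\,\p_th\big).
\]
The two terms on the left are orthogonal in $L^2(\Omega)$. We have
$|\nabla\bc|\lesssim\omega/\eps$ and $\|\ue\|_\tr\lesssim\cR$. So by \eqref{eq:tr},
\eqref{eq:Ph} and \eqref{eq:coef}, the norm of the right-hand side is at most
$\|g\|+Cm^{-1}\cR$. Together with \eqref{eq:PiEst} this proves \eqref{eq:Pe}.

Equation \eqref{eq:defh} is \eqref{eq:h} with $k_2=\Pi(J^{-2}\phi)$, $k_0=\Pi\cP\phi$ and,
because $\we_n=\ue_n$,
\[
g_0=\Pi g-\Pi(B\phi)\,\p_sh-\Pi\big(\ue\cdot(\nabla\bc-\phi\no)\big)
-\Pi\big(\phi\,(\ue\cdot\no-\ue_n)\big).
\]
The bounds on $k_0$ follow from \eqref{eq:coef}. By \eqref{eq:tr}, \eqref{eq:PiEst},
\eqref{eq:cbar} and \eqref{eq:coef}, the four terms of $g_0$ are bounded by $Cm$ times
$\|g\|$, $\|\p_sh\|$, $\|\ue\|$ and $\|\p_r(\ue\cdot\no)\|$, respectively. Now use
Lemma \ref{lem:W}.
\end{proof}

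\begin{prop}\label{prop:e}
For almost every $t$,
\[
\frac1m\frac d{dt}\big(\|e\|^2+\eps^4\|\nabla e\|^2\big)+\|e\|_*^2+\eps^4\|\Delta e\|^2
\le C\big(m^{-1}\|e\|^2+\cR^2+\cN^2\big).
\]
\end{prop}

\begin{proof}
We have $e=0$ on $\p\Omega$, $\Div\bv=0$ and $\Pi\cP e=0$. Using
$\|e^\circ\|\lesssim\eps\|e\|_*$ from Lemma \ref{lem:spec}, we obtain
\[
\frac1m\frac d{dt}\|e\|^2+2\mathcal Q(e)=\frac2m\int_\Omega(\cP e)\,e\,dx
=\frac2m\int_\Omega(\cP e)\,e^\circ\,dx\le Cm\|\cP e\|\,\|e\|_* .
\]
Expanding the square $\|\p_te-m\Delta e\|^2$ gives
\[
\frac{\eps^4}m\frac d{dt}\|\nabla e\|^2+\eps^4\|\Delta e\|^2
\le\eps^3\|\p_te-m\Delta e\|^2
\lesssim\eps^3\|\cP e\|^2+\eps^3\|\nabla e\|^2+\|e\|^2 .
\]
Here $\eps^3\|\nabla e\|^2\lesssim\eps^{3/2}\|e\|_*^2$ by Lemma \ref{lem:spec}. Add the two
inequalities and use \eqref{eq:Pe} and Young's inequality.
\end{proof}

\section{Sharp Interface Limit}\label{sec:Limit}

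\subsection{The Error in the Velocity}

The main part of the linearized capillary force is the bilinear form
\[
\cB(y,\vp)=\eps\int_\Omega\phi\,(\nabla y\otimes\no+\no\otimes\nabla y):\nabla\vp\,dx,
\qquad y\in H^1(\Omega),\ \vp\in\cV .
\]

\begin{lem}\label{lem:cap}
Let $q=\sigma/\ell$. Then
\[
|\cB(e,\vp)|\lesssim\|e\|_*\|\vp\|_{H^1},\qquad
\Big|\cB(h\phi,\vp)+\int_{\T}q\,\p_s^2h\,\vp_n\,ds\Big|\lesssim\cR\,\|\vp\|_{H^1}.
\]
\end{lem}

\begin{proof}
In coordinates,
\begin{equation}\label{eq:B1}
\cB(y,\vp)=\eps\int\phi\,\p_\tau y\,(\no\cdot\p_\tau\vp+\ta\cdot\p_r\vp)
+2\phi\,\p_ry\;\no\cdot\p_r\vp\,dx .
\end{equation}
The field $\phi\no$ is curl free and $\Div\vp=0$. Hence, with summation over $i$ and $j$,
$\int\p_iy\,\phi n_j\,\p_j\varphi_i\,dx=-\int y\,\p_j(\phi n_i)\,\p_j\varphi_i\,dx$.
This gives a second formula,
\begin{equation}\label{eq:B2}
\cB(y,\vp)=\eps\int\phi\,(\p_\tau y\,\no-y\,\p_\tau\no)\cdot\p_\tau\vp
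+(\phi\,\p_ry-y\,\p_r\phi)\,\no\cdot\p_r\vp\,dx .
\end{equation}
Twice \eqref{eq:B2} minus \eqref{eq:B1} does not contain $\p_ry$. Therefore
\begin{equation}\label{eq:B3}
|\cB(y,\vp)|\lesssim(\|\p_\tau y\|+\eps^{-1}\|y\|)\,\|\nabla\vp\| .
\end{equation}
For a shift $y=k(s)\phi$ the last term in \eqref{eq:B2} vanishes, so that
\begin{equation}\label{eq:B4}
\cB(k\phi,\vp)=\iint\eps\phi^2J^{-1}(\p_sk\,\no-k\,\p_s\no)\cdot\p_s\vp\,dr\,ds .
\end{equation}
In particular $|\cB(k\phi,\vp)|\lesssim m^{-1}\|k\|_{H^1}\|\nabla\vp\|$. Apply this to
$k=\Pi e$, and apply \eqref{eq:B3} to $y=e^\circ$. By \eqref{eq:PiEst} and
Lemma \ref{lem:spec}, the quantities $m^{-1}\|\Pi e\|_{H^1}$, $\|\p_\tau e^\circ\|$ and
$\eps^{-1}\|e^\circ\|$ are all $O(\|e\|_*)$. This proves the first claim.

For the second, integrate by parts in $s$ in \eqref{eq:B4}:
\[
\cB(h\phi,\vp)=-\iint\eps\phi^2\,\p_s^2h\;J^{-1}\no\cdot\vp\,dr\,ds
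+O(\|h\|_{H^1}\|\vp\|_\tr).
\]
Replace $J^{-1}\no\cdot\vp$ by its value at $r=0$, and then $\int\eps\phi^2\,dr$ by $\sigma$.
By \eqref{eq:tr} the error is $O(m\|\p_s^2h\|\|\vp\|_{H^1})$.
\end{proof}

\begin{prop}\label{prop:w}
For almost every $t$ and all $\vp\in\cV$,
\begin{equation}\label{eq:w}
\int_\Omega\p_t\we\cdot\vp+2\nu(c_\eps)D\we:D\vp\,dx+\int_{\T}q\,\p_s^2h\,\vp_n\,ds
=\langle\mathbf G,\vp\rangle,
\end{equation}
where $\|\mathbf G\|_{\cV'}\lesssim\|e\|_*+\cR+\cN$.
\end{prop}

\begin{proof}
Subtract the weak forms of \eqref{eq:NS} for $(\ve_\eps,c_\eps)$ and $(\bv,\bc)$. The
residual of the latter is $O(\eps^{N+1})$. We have $\p_t\ue=\p_t\we+\p_t\We$, and
$\|\p_t\We\|_{\cV'}\lesssim\cR+\cN$ by Lemma \ref{lem:W} and \eqref{eq:Pe}. The remaining
terms are integrals of tensors against $\nabla\vp$.

The convective tensor $\bv\otimes\ue+\ue\otimes\bv+\ue\otimes\ue$ is $O(\cR+\cN)$ in $L^2$.
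The difference of the viscous stresses is
\[
2\nu(c_\eps)D\we+\big(2\nu(\bc)D\We+2\nu'(\bc)h\phi\,D\bv\big)
+O\big(|e|+|u||\nabla\We|+u^2\big).
\]
Its middle term is covered by \eqref{eq:visc}, and its last term is $O(\|e\|_*+\cN)$ in $L^2$.
By \eqref{eq:cbar}, the difference of the capillary stresses is
\[
\eps\phi\,(\nabla u\otimes\no+\no\otimes\nabla u)
+O\big(\eps m|\nabla u|+\eps|\nabla u|^2\big).
\]
Here $\eps m\|\nabla u\|\le\eps m\|\nabla e\|+\eps m\|\nabla(h\phi)\|
\lesssim\|e\|_*+\|h\|_{H^1}$. The first term contributes $\cB(e,\vp)+\cB(h\phi,\vp)$ to the
right-hand side, and Lemma \ref{lem:cap} applies.
\end{proof}

\subsection{Proof of the Main Result Theorem \ref{thm:main}}

\emph{Step 1: The energy inequality.} Take $\vp=\we$ in \eqref{eq:w}, test \eqref{eq:h} with
$-q\,\p_s^2h$, and add. The two terms $\pm\int q\,\p_s^2h\,\we_n\,ds$ cancel. By
Lemma \ref{lem:h} and integration by parts,
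\begin{align*}
-\int_{\T}q\,\p_s^2h\,(\p_th+k_0h)\,ds
 &=\frac12\frac d{dt}\int_{\T}q|\p_sh|^2+h^2\,ds+O(\cR^2+\cN^2),\\
\Big|\int_{\T}q\,\p_s^2h\,g_0\,ds\Big|
 &\lesssim\cR\|\we\|_{H^1}+\cR^2+\sqrt m\,\|\p_s^2h\|\,\cN .
\end{align*}
The inequalities of Korn and Young now give constants $c_1,C_1>0$ with
\[
\frac d{dt}\Big(\|\we\|^2+\int_{\T}q|\p_sh|^2+h^2\,ds\Big)
+c_1\big(\|\we\|_{H^1}^2+m\|\p_s^2h\|^2\big)\le C_1\big(\|e\|_*^2+\cR^2+\cN^2\big).
\]
We add $C_1+1$ times the inequality of Proposition \ref{prop:e} and put
\begin{align*}
E&=\|\we\|^2+\int_{\T}q|\p_sh|^2+h^2\,ds
 +\frac{C_1+1}m\big(\|e\|^2+\eps^4\|\nabla e\|^2\big),\\
\cD&=\|\we\|_{H^1}^2+m\|\p_s^2h\|^2+\|e\|_*^2+\eps^4\|\Delta e\|^2 .
\end{align*}
By \eqref{eq:tr} we have $\cR^2\lesssim E+\sqrt{E\cD}+m\cD$. Hence
$E'+c_2\cD\le C(E+\cN^2)$ for some $c_2>0$ and all small $\eps$. Since $h(0)=0$, assumption
\eqref{eq:init} gives $E(0)\lesssim\eps^{2N+1/2}$. By Gronwall's lemma,
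\begin{equation}\label{eq:Gron}
A(t):=\Big(\sup_{[0,t]}E+\int_0^t\cD\,dt'\Big)^{\frac12}
\lesssim\eps^{N+\frac14}+\|\cN\|_{L^2(0,t)},\qquad0\le t\le T_0 .
\end{equation}

\emph{Step 2: The nonlinear terms.} All norms in this step are over $(0,t)$, and $A=A(t)$.
By Lemma \ref{lem:spec} and $H^2$-regularity for the Dirichlet Laplacian,
\begin{equation}\label{eq:eA}
\eps^{-\frac14}\|e\|_{L^\infty L^2}+\eps^{\frac34}\|e\|_{L^2H^1}
+\eps^{\frac74}\|e\|_{L^\infty H^1}+\eps^2\|e\|_{L^2H^2}
+\|h\|_{L^\infty H^1}+\eps^{\frac14}\|h\|_{L^2H^2}\lesssim A .
\end{equation}
Let $\|\cdot\|_4$ be the space-time $L^4$-norm. Ladyzhenskaya's inequality
$\|y\|_4^2\lesssim\|y\|_{L^\infty L^2}\|y\|_{L^2H^1}$ and Lemma \ref{lem:W} give
\[
\|\we\|_4+\eps^{\frac14}\|e\|_4+\eps^{\frac12}\|\We\|_4+\eps^{\frac{15}8}\|\nabla e\|_4
+\eps^{\frac{13}8}\|\nabla\We\|_4+\eps^{\frac18}\|\p_sh\|_4\lesssim A .
\]
By scaling, $\eps^{3/4}\|h\phi\|_4+\eps^{7/4}\|\nabla(h\phi)\|_4\lesssim A$. Hence
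$\|(u,\ue)\|_4\lesssim\eps^{-3/4}A$ and $\|(\nabla u,\nabla\We)\|_4\lesssim\eps^{-15/8}A$.
It follows that $\|\cN\|_{L^2(0,t)}\lesssim\eps^{-11/4}A^2+\eps^{N+1}$, and \eqref{eq:Gron}
becomes
\[
A(t)\le C_2\big(\eps^{N+\frac14}+\eps^{-\frac{11}4}A(t)^2\big),\qquad
A(0)\le C_2\eps^{N+\frac14}.
\]
If $4C_2^2\eps^{N-5/2}<1$, the continuous function $A$ cannot take the value
$2C_2\eps^{N+1/4}$. Since $N>\frac52$, we conclude for small $\eps$ that
\begin{equation}\label{eq:final}
A(T_0)+\|\cR\|_{L^2(0,T_0)}+\|\cN\|_{L^2(0,T_0)}\lesssim\eps^{N+\frac14}.
\end{equation}
With \eqref{eq:eA} and Lemma \ref{lem:spec}, this proves \eqref{eq:M1}--\eqref{eq:M3}, the
bound on $h$, and the bound on the second term in \eqref{eq:M4}.

\emph{Step 3: Half a derivative in time.} We first gain half a space derivative of $h$ from
the surface tension. Let $|\p_s|$ be the Fourier multiplier with symbol $|j|$. Let $k$ be the
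function with mean zero that solves
\[
\p_sk=\ell^2|\p_s|h-\kappa,\qquad\kappa=\frac1{2\pi}\int_{\T}h\,|\p_s|(\ell^2)\,ds .
\]
The map $h\mapsto k$ and its time derivative are uniformly bounded operators on $H^i(\T)$ for
$0\le i\le2$. So by \eqref{eq:sharp}, the field $\vp=\nabla^\perp(\chi k^\sharp)$ satisfies
\[
\|\vp\|\lesssim\|h\|_{H^1},\qquad\|\vp\|_{H^1}\lesssim\|h\|_{H^{3/2}},\qquad
\|\p_t\vp\|_{\cV'}\lesssim\|\p_th\|+\|h\|_{H^1}.
\]
Since $\vp_n=\ell^{-1}\p_sk$, we have
$\int q\,\p_s^2h\,\vp_n\,ds=-\sigma\||\p_s|^{3/2}h\|^2+O(\|h\|^2)$. Insert $\vp$ into
\eqref{eq:w}, integrate over $(0,T_0)$ and move the time derivative onto $\vp$. By
\eqref{eq:Pe} and \eqref{eq:final},
\[
\|h\|_{L^2H^{3/2}}^2\lesssim\eps^{2N+\frac12}+\eps^{N+\frac14}\|h\|_{L^2H^{3/2}},
\qquad\text{so}\qquad\|h\|_{L^2H^{3/2}}\lesssim\eps^{N+\frac14}.
\]
For arbitrary $\vp\in\cV$, the trace theorem bounds the line integral in \eqref{eq:w} by
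$C\|h\|_{H^{3/2}}\|\vp\|_{H^1}$. Hence $\|\p_t\we\|_{L^2(0,T_0;\cV')}\lesssim\eps^{N+1/4}$.
The embedding of $L^2(0,T_0;\cV)\cap H^1(0,T_0;\cV')$ into $H^{1/2}(0,T_0;L^2)$, see
\cite[Chapter 1]{LM}, completes the proof of \eqref{eq:M4}.

\emph{Step 4: The form of $(\ve_A,c_A)$.} The regularity follows from that of $h$ and from
Lemma \ref{lem:W}. We have $\|h\phi\|_{L^\infty(Q)}+\|\We\|_{L^\infty H^1}\lesssim
\eps^{N-3/4}\le\eps^{3/2}$. So \eqref{eq:M5} follows from \eqref{eq:cbar}. The leading term in
\eqref{eq:M6} differs from $\ve_0$ only where $d_\Gamma=O(m)$, and there
$\ve_0^+-\ve_0^-=O(m)$. Thus \eqref{eq:M6} follows from $\bv=\ve_0+O(m)$. \qed

\begin{rem}[The role of the shift]\label{rem:shift}
(i) Suppose that \eqref{eq:init} holds with $N+1$ in place of $N$. Then the right-hand side
of \eqref{eq:final} is $\eps^{N+5/4}$. We have
$\|h\phi\|_{H^j}\lesssim\eps^{-j-1/2}\|h\|_{H^j}$ and
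$\|\p_\tau(h\phi)\|\lesssim\eps^{-1/2}\|h\|_{H^1}$. Together with Lemma \ref{lem:W}, this
shows that \eqref{eq:M1}--\eqref{eq:M4} hold with $(\bv,\bc)$ in place of $(\ve_A,c_A)$.

(ii) Without such a loss, no single $c_A$ serves all solutions, even for short times and even
if the factor $\eps^{1/4}$ is removed from \eqref{eq:init}. To see this, take $c_{0,\eps}$
from Remark \ref{rem:data} with $M=N+2$, and a smooth $\we_0\in\cV$ whose normal component on
$\Gamma_0$ is not identically zero. Consider strong solutions with initial velocities
$\bv(0)$ and $\bv(0)+\eps^{N+1/2}\we_0$. Suppose that both satisfy \eqref{eq:M1} on
$[0,T_1]$ with the same $c_A$.

By (i), the first solution is within $O(\eps^{N+1/2})$ of $\bc$ in $L^\infty L^2$. Hence so
is the second. For the second solution, the proof above applies with $N+\frac14$ in place of
$N$, and $h=\Pi(u-e)=O(\eps^{N+1})$ in $L^\infty(0,T_1;L^2)$. So \eqref{eq:h} shows that
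$\eps^{-N-1/2}\we_n\to0$ in the sense of distributions. On the other hand,
$\eps^{-N-1/2}\we$ is bounded in $L^2(0,T_1;\cV)\cap H^1(0,T_1;\cV')$. A weak limit is
continuous in time with values in the divergence free fields in $L^2$, and it starts at
$\we_0$. Its normal trace on $\Gamma_t$ vanishes for almost every $t$, hence for $t=0$. This
contradicts the choice of $\we_0$.
\end{rem}

\appendix
\section{Solvability of the Linearized Two-Phase Flow System}

Here the coordinates are those of $\Gamma$, that is, $\gamma=0$. The letters $h$ and $\we$
denote new unknowns. No initial values are prescribed.

\begin{thm}\label{thm:lin}
Let $b_1,\mathbf b_2,\mathbf b_3,b_4$ and $g_1,g_2,\mathbf g_3,g_4$ be smooth on
$\T\times[0,T_0]$, and let $\mathbf f^\pm$ be smooth on $\overline{\Omega^\pm}$. Then there
are $\psi^\pm,p^\pm\in C^\infty(\overline Q)$ and $h\in C^\infty(\T\times[0,T_0])$ such that
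$\we^\pm=\nabla^\perp\psi^\pm$ satisfies $\we^-=0$ on $\p\Omega$ and
\begin{alignat}{2}
\p_t\we^\pm+\ve_0^\pm\cdot\nabla\we^\pm+\we^\pm\cdot\nabla\ve_0^\pm
 -\nu^\pm\Delta\we^\pm+\nabla p^\pm&=\mathbf f^\pm&\quad&\text{in }\Omega^\pm,\label{eq:A1}\\
\jump{\psi^\pm}=g_1,\qquad\jump{\p_r\psi^\pm}+b_1h&=g_2&&\text{on }\Gamma,\label{eq:A2}\\
\jump{2\nu^\pm D\we^\pm-p^\pm\mathbf I}\no+\sigma\ell^{-2}\p_s^2h\,\no
 +\mathbf b_2\p_sh+\mathbf b_3h&=\mathbf g_3&&\text{on }\Gamma,\label{eq:A3}\\
\we^+\cdot\no-\p_th+b_4h&=g_4&&\text{on }\Gamma.\label{eq:A4}
\end{alignat}
\end{thm}

\begin{proof}
As in \cite[Remark A.2]{AFM}, we start at a negative time and obtain smoothness from the
parameter trick of Angenent \cite{Ang}. A Galerkin argument takes the place of maximal
regularity.

\emph{Step 1: Weak formulation.} Subtracting a smooth function from $\psi^+$, we may assume
that $g_1=g_2=0$. Extend the curve, the coefficients and the data smoothly to an interval
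$[-t_0,T_0]$, in such a way that the data vanish near $-t_0$. Write $\psi=\psi^\pm$ and
$\we=\we^\pm$ in $\Omega^\pm$. For $\vp=\nabla^\perp\xi\in\cV$, the weak form of
\eqref{eq:A1} and \eqref{eq:A3} is
\begin{multline}\label{eq:A5}
\sum_\pm\int_{\Omega_t^\pm}(\p_t\we+\ve_0^\pm\cdot\nabla\we+\we\cdot\nabla\ve_0^\pm
-\mathbf f^\pm)\cdot\vp+2\nu^\pm D\we:D\vp\,dx\\
=\int_{\T}\sigma\ell^{-2}\p_s^2h\,\p_s\xi
+\ell\,(\mathbf b_2\p_sh+\mathbf b_3h-\mathbf g_3)\cdot\vp\,ds .
\end{multline}
We pass to the unknown $Z=(\psi_1,y)$, where
\[
\psi_1=\psi+\cE_\Lambda(b_1h)\quad\text{with }\Lambda(r)=\max(r,0),\qquad
y=\sigma\ell^{-2}(1+\p_s)h .
\]
The map $h\mapsto y$ is an isomorphism from $H^1(\T)$ to $L^2(\T)$. Condition \eqref{eq:A2}
says that $\psi_1\in H^2(\Omega)$, and \eqref{eq:A4} reads
\begin{equation}\label{eq:A6}
\p_th=\ell^{-1}\p_s\psi_1+b_4h-g_4 .
\end{equation}
In \eqref{eq:A5}, use \eqref{eq:A6} to eliminate $\p_th$ from
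$\p_t\nabla^\perp\cE_\Lambda(b_1h)$. Write $\sigma\ell^{-2}\p_s^2h$ as $\p_sy$ plus a term that
is $O(\|y\|)$ in $L^2$, and integrate $\p_sy\,\p_s\xi$ by parts. Then apply $\ell(1+\p_s)$ to
\eqref{eq:A6}, test with a function $z$, and add the result.

Next we pull back to a fixed geometry. Choose a smooth family of diffeomorphisms
$\Phi_{t,\vartheta}=\Phi_t\circ\Psi_\vartheta$ of $\overline\Omega$, for $|\vartheta|\le1$,
which equal the identity near $\p\Omega$ and satisfy
\[
\Phi_{t,\vartheta}(X(r,s,0))=X(r,s+\vartheta,t)\qquad\text{for }|r|\le\delta .
\]
For $\Phi_t$ and $\Psi_\vartheta$ one can take the flows of cut-off versions of the vector
fields $\p_tX$ and $\p_sX|_{t=0}$. Fix $x_0\in\p\Omega$ and define the Hilbert spaces
\[
Y=\{\xi\in H^2(\Omega):\nabla\xi|_{\p\Omega}=0,\ \xi(x_0)=0\}\times L^2(\T),\qquad
Y_1=\{(\xi,z)\in Y:\xi|_{\Gamma_0}\in H^2(\T)\}.
\]
Let $|(\xi,z)|^2=\|\nabla\xi\|^2+\|z\|^2$. For every $\vartheta$ the problem takes the form
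\begin{equation}\label{eq:A7}
\mathsf M(\p_tZ,\Xi)+\mathsf A(Z,\Xi)+\mathsf J(Z,\Xi)=\mathsf F(\Xi)
\qquad\text{for all }\Xi=(\xi,z)\in Y_1 .
\end{equation}
Here $\mathsf M$ is the pull-back of
$\int_\Omega\nabla\psi_1\cdot\nabla\xi\,dx+\sigma^{-1}\int_{\T}\ell^3yz\,ds$. It is a scalar
product whose norm is equivalent to $|\cdot|$. The coupling
\[
\mathsf J(Z,\Xi)=\int_{\T}y\,\p_s^2\xi-z\,\p_s^2\psi_1\,ds
\]
is skew-symmetric and does not depend on $(t,\vartheta)$. The form $\mathsf A$ consists of
the viscous form for $\psi_1$ and of further terms. By Lemma \ref{lem:ext} and the trace
theorem, these further terms are bounded by $C|Z|\|\Xi\|_Y+C\|Z\|_Y|\Xi|$. So Korn's
inequality gives
\[
\mathsf A(Z,Z)\ge c\|Z\|_Y^2-C|Z|^2\qquad\text{with }c>0 .
\]
The operators $\cE_\Lambda$ and $(1+\p_s)^{-1}$ commute with translations in $s$, and in the
coordinates $(r,s)$ they do not depend on $t$. Hence $\mathsf M$, $\mathsf A$ and
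$\mathsf F\in Y'$ are smooth in $(t,\vartheta)$, as bounded forms for $|\cdot|$, as bounded
forms on $Y$, and as functionals, respectively. Moreover $\mathsf F=0$ near $t=-t_0$.

\emph{Step 2: Existence and uniqueness.} Let $Z_n$ be Galerkin approximations in $Y_1$ with
zero initial value, using trigonometric polynomials in the second component. They are smooth
in $(t,\vartheta)$ and vanish near $-t_0$. Apply a derivative $\p^a$ in $(t,\vartheta)$ of
order $|a|=k$ to the Galerkin equations and test with $\p^aZ_n$. The term with $\mathsf J$
drops out. Commutators with $\mathsf M$ contain derivatives of order at most $k$, measured in
$|\cdot|$. Commutators with $\mathsf A$ contain derivatives of order less than $k$. Thus
\[
\sum_{|a|=k}\Big(\frac d{dt}\mathsf M(\p^aZ_n,\p^aZ_n)+c\|\p^aZ_n\|_Y^2\Big)
\le C_k\Big(1+\sum_{|a|=k}|\p^aZ_n|^2+\sum_{|a|<k}\|\p^aZ_n\|_Y^2\Big).
\]
By Gronwall's lemma and induction on $k$, each $\p^aZ_n$ is bounded in $L^2(-t_0,T_0;Y)$,
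uniformly in $n$ and $\vartheta$. A weak limit $Z$ is therefore smooth in $(t,\vartheta)$
with values in $Y$. It satisfies \eqref{eq:A7} for trigonometric $z$, with $\p_s^2\psi_1$
understood as a distribution. Taking $\xi=0$ shows that $\p_s^2\psi_1\in L^2(\T)$. So $Z$ has
values in $Y_1$ and solves \eqref{eq:A7}. Solutions with this regularity in $t$ and zero
initial value are unique, because we may test with the difference of two of them.

\emph{Step 3: Smoothness and the pressure.} By uniqueness,
$Z(t,\vartheta)=Z(t,0)\circ\Psi_\vartheta$. On $\Gamma_0$, derivatives in $\vartheta$ are
therefore derivatives in $s$. Hence $y$, $h$ and the traces of $\psi^\pm$ and
$\p_r\psi^\pm$ are smooth functions of $(s,t)$. The Dirichlet data on $\p\Omega$ are locally
constant in $x$ and smooth in $t$.

Now take $\vartheta=0$ and test functions supported in one phase. The pulled-back $\psi^\pm$
satisfies $L_4\psi^\pm=L_2\p_t\psi^\pm+L_3\psi^\pm+\tilde f$ in $\Omega_0^\pm$. Here $L_4$ is
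the pull-back of $\nu^\pm\Delta^2$, the operators $L_j$ have order $j$ and smooth
coefficients, and $\tilde f$ is smooth. If $\psi^\pm\in C^\infty([-t_0,T_0];H^k)$ for some
$k\ge2$, then the right-hand side is smooth in $t$ with values in $H^{k-3}$. Regularity for
the Dirichlet problem \cite[Chapter 2]{LM} then gives
$\psi^\pm\in C^\infty([-t_0,T_0];H^{k+1})$. By induction, $\psi^\pm$ is smooth up to the
boundary.

We have obtained smooth solutions of \eqref{eq:A2}, \eqref{eq:A4} and \eqref{eq:A5}. The
difference of the two sides of \eqref{eq:A5}, with $\p_s\xi$ written as $\ell\vp_n$, is a
bounded functional on $H_0^1(\Omega)^2$ that vanishes on $\cV$. By de Rham's theorem it equals
$\int_\Omega p\Div\vp\,dx$ for some $p(t)\in L^2(\Omega)$. This gives \eqref{eq:A1} and
\eqref{eq:A3}. These equations show that $\nabla p^\pm$ and $\jump{p^\pm}$ are smooth. So
$p^\pm$ is smooth once we normalize $p^-(x_0,t)=0$. Finally, restrict to $[0,T_0]$ and extend
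$\psi^\pm$ and $p^\pm$ smoothly to $\overline Q$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AF} H.~Abels and M.~Fei. Sharp interface limit for a Navier-Stokes/Allen-Cahn system
with different viscosities. \emph{SIAM J. Math. Anal.} 55 (2023), 4039--4088.

\bibitem{AFLM} H.~Abels, M.~Fei, Yadong Liu and M.~Moser. Higher order convergence for the
sharp interface limit of 3D Navier--Stokes/Allen--Cahn systems. arXiv:2606.30532, 2026.

\bibitem{AFM} H.~Abels, M.~Fei and M.~Moser. Sharp interface limit for a
Navier-Stokes/Allen-Cahn system in the case of a vanishing mobility. \emph{Calc. Var. Partial
Differential Equations} 63 (2024), Paper No.~94. Numbering as in arXiv:2304.12096.

\bibitem{AFiM} H.~Abels, J.~Fischer and M.~Moser. Approximation of classical two-phase flows
of viscous incompressible fluids by a Navier-Stokes/Allen-Cahn system. \emph{Arch. Ration.
Mech. Anal.} 248 (2024), Paper No.~77.

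\bibitem{AL} H.~Abels and Yuning Liu. Sharp interface limit for a Stokes/Allen-Cahn system.
\emph{Arch. Ration. Mech. Anal.} 229 (2018), 417--502.

\bibitem{ABC} N.~D.~Alikakos, P.~W.~Bates and X.~Chen. Convergence of the Cahn-Hilliard
equation to the Hele-Shaw model. \emph{Arch. Rational Mech. Anal.} 128 (1994), 165--205.

\bibitem{Ang} S.~B.~Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh
Sect. A} 115 (1990), 91--107.

\bibitem{CP} J.~Carr and R.~L.~Pego. Metastable patterns in solutions of
$u_t=\eps^2u_{xx}-f(u)$. \emph{Comm. Pure Appl. Math.} 42 (1989), 523--576.

\bibitem{Chen} X.~Chen. Spectrum for the Allen-Cahn, Cahn-Hilliard, and phase-field equations
for generic interfaces. \emph{Comm. Partial Differential Equations} 19 (1994), 1371--1395.

\bibitem{dMS} P.~de Mottoni and M.~Schatzman. Geometrical evolution of developed interfaces.
\emph{Trans. Amer. Math. Soc.} 347 (1995), 1533--1589.

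\bibitem{FH} J.~Fischer and S.~Hensel. Weak-strong uniqueness for the Navier-Stokes equation
for two fluids with surface tension. \emph{Arch. Ration. Mech. Anal.} 236 (2020), 967--1087.

\bibitem{HL} S.~Hensel and Yuning Liu. The sharp interface limit of a
Navier--Stokes/Allen--Cahn system with constant mobility: convergence rates by a relative
energy approach. \emph{SIAM J. Math. Anal.} 55 (2023), 4751--4787.

\bibitem{LM} J.-L.~Lions and E.~Magenes. \emph{Non-Homogeneous Boundary Value Problems and
Applications, Vol.~I.} Springer, 1972.

\bibitem{LS} C.~Liu and J.~Shen. A phase field model for the mixture of two incompressible
fluids and its approximation by a Fourier-spectral method. \emph{Phys. D} 179 (2003),
211--228.

\bibitem{LT} Yuning Liu and Y.~Tonegawa. The sharp interface limit of the two-dimensional
Navier--Stokes/Allen--Cahn system as a Brakke flow. arXiv:2611.04631, 2026.

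\bibitem{PS} J.~Pr\"uss and G.~Simonett. \emph{Moving Interfaces and Quasilinear Parabolic
Evolution Equations.} Birkh\"auser, 2016.

\bibitem{VL} M.~I.~Vishik and L.~A.~Lyusternik. Regular degeneration and boundary layer for
linear differential equations with small parameter. \emph{Uspekhi Mat. Nauk} 12 (1957),
no.~5, 3--122.

\end{thebibliography}
\end{document}
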